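\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}

\begin{document}

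\title[Lonely runners and velocities of small height]{Only velocities of small height can obstruct the Lonely Runner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malikiosis, Santos and Schymura (2025) showed that, if the Lonely Runner Conjecture (LRC) holds for $n-1$ velocities, then its primitive counterexamples with $n$ velocities have entries below $n^{2n}$. We prove a restriction at the much smaller scale $H=\exp((\log n)^{O(\log\log n)})$, with no inductive hypothesis. For large $n$, the LRC holds for $v_1,\dots,v_n$ unless more than $49\%$ of the velocities have all their mutual ratios of height at most $H$. This remains true for arbitrary starting points, although the shifted conjecture is false in general. For the distance $(1-\eps)/n$ with $\eps$ fixed, a quasi-polynomial $H$ suffices.

More generally, we show that a polynomial lower bound on the proportion of lonely times passes from the subsets of height at most $H$ to the whole set of velocities. The LRC for $n$ velocities therefore follows from a quantitative form of it for $\exp(n^{1+o(1)})$ velocity vectors.
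\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{The Lonely Runner Conjecture and finite checking}

Write $\norm{x}$ for the distance from $x\in\RR$ to $\ZZ$, and $[n]=\{1,\dots,n\}$. The following problem goes back to Wills~\cite{Wills} and Cusick~\cite{Cusick}; its history is told in~\cite{PS}.

\begin{conj*}[Lonely Runner Conjecture, LRC]
For all non-zero integers $v_1,\dots,v_n$ there is a $t\in\RR$ with $\norm{v_it}\ge\frac1{n+1}$ for all $i\in[n]$.
\end{conj*}

The union bound gives the distance $\frac1{2n}$, and Bedert~\cite{Bedert} raised this to $\frac1{2n}+n^{-5/3-o(1)}$. The \emph{shifted} conjecture~\cite{BHS} asked for $\norm{v_it+s_i}\ge\frac1{n+1}$, given distinct positive velocities and arbitrary starting points $s_i$. Blanco, Criado and Santos~\cite{BCS} disproved it, and Poliakova~\cite{Pol} showed that it fails by a constant factor for large $n$.

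Tao~\cite{Tao} proved that the LRC for up to $n$ velocities only has to be checked for velocities of size $n^{O(n^2)}$. This was improved by Giri and Kravitz~\cite{GK} and by Malikiosis, Santos and Schymura, whose result implies the following.

\begin{thm}[{\cite[Theorem A]{MSS}}]\label{thm:MSS}
If the LRC holds for $n-1$ velocities, then it holds for all positive integers $v_1,\dots,v_n$ with $\gcd(v_1,\dots,v_n)=1$ and $v_1+\dots+v_n>\binom{n+1}2^{n-1}$.
\end{thm}

This theorem led to the recent computer-assisted proofs for up to fifteen runners~\cite{Ros,Tra,ST,All}. It needs the conjecture for fewer runners, and it leaves $\exp(\Theta(n^2\log n))$ vectors to be examined.

\subsection{Velocities of small height}

We measure velocities by their ratios.

\begin{defn}
The \emph{height} of a reduced fraction $a/b$ is $\max\{|a|,|b|\}$. For $I\subseteq[n]$, let $\hgt(I)$ be the largest height of a ratio $v_i/v_j$ with $i,j\in I$, and put $\hgt(\varnothing)=1$. The height of the vector $(v_1,\dots,v_n)$ is $\hgt([n])$.
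\end{defn}

Our first result does not assume any case of the LRC. Here and below, velocities may be repeated.

\begin{introthm}\label{thm:A}
For every $\alpha<\frac12$ there is a $C$ such that the following holds for $n\ge C$. Let $v_1,\dots,v_n$ be non-zero integers, and suppose that every $I\subseteq[n]$ with
\[
\hgt(I)\le\exp\big((\log n)^{C\log\log n}\big)
\]
has at most $\alpha n$ elements. Then for all $s_1,\dots,s_n\in\RR$ there is a $t\in\RR$ with
\[
\norm{v_it+s_i}\ge\frac1n-\frac1{n^3}>\frac1{n+1}\qquad\text{for all }i\in[n].
\]
\end{introthm}

So every counterexample to the LRC or to its shifted version, and every tight instance, has almost half of its velocities in a set of height $\exp(n^{o(1)})$.

Theorem~\ref{thm:A} is a special case of a statement about how often the origin is lonely. Given the velocities, the starting points and a distance $\delta<1/n$, define for $I\subseteq[n]$
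\begin{align*}
L(I)&:=\text{the measure of }\{t\in[0,1]:\norm{v_it+s_i}\ge\delta\text{ for all }i\in I\},\\
\theta(I)&:=1-\delta|I|.
\end{align*}

\begin{introthm}\label{thm:B}
For every $A\ge1$ there is a $C$ such that the following holds for $n\ge C$. Let $v_1,\dots,v_n$ be non-zero integers, let $s_1,\dots,s_n\in\RR$, and let $\delta=(1-\eps)/n$ with $n^{-2}\le\eps\le\frac12$. Suppose that $L(I)\ge(\theta(I)/2)^A$ for every $I\subseteq[n]$ with
\[
\hgt(I)\le H:=\exp\big((\log n)^{C\log\log(4/\eps)}\big).
\]
Then $L([n])\ge\frac1{100}(\eps/2)^{A+1}$.
\end{introthm}

To deduce Theorem~\ref{thm:A}, take $\eps=n^{-2}$ and choose $A\ge1$ with $2^{-A}\le1-2\alpha$. If $|I|\le\alpha n$, the union bound gives $L(I)\ge1-2\alpha\ge(\theta(I)/2)^A$, as required. Taking $\eps$ fixed instead, we get the distance $(1-\eps)/n$ with the quasi-polynomial threshold $\exp((\log n)^{O_{\alpha,\eps}(1)})$.

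Theorem~\ref{thm:B} also gives a finite checking result.

\begin{cor}\label{cor:check}
For every $A\ge1$ there is a $C$ with the following property. Let $n\ge C$ and $H=\exp((\log n)^{C\log\log n})$. The LRC holds for $n$ velocities provided that
\begin{enumerate}[(i)]
\item it holds for all vectors of $n$ velocities of height at most $H$, and
\item for each $m<n$ and each $(v_1,\dots,v_m)$ of height at most $H$, the set of $t\in[0,1]$ with $\min_i\norm{v_it}\ge\frac1{n+1}$ has measure at least $\big(\frac{n+1-m}{2n+2}\big)^A$.
\end{enumerate}
Up to scaling, these conditions involve only $\exp(n^{1+o(1)})$ vectors.
\end{cor}

\begin{proof}
If $\hgt([n])>H$, then every set of height at most $H$ is a proper subset of $[n]$. Hence (ii) gives the hypothesis of Theorem~\ref{thm:B} with $\eps=\delta=\frac1{n+1}$. For the count, each ratio $v_i/v_1$ takes at most $2H^2$ values.
\end{proof}

\begin{rem}
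Corollary~\ref{cor:check} does not contain Theorem~\ref{thm:MSS}. The exponent $A$ can be chosen freely, but we do not know how to derive (ii) from the LRC for fewer runners. Also, we bound the ratios of the velocities and not their common denominator. The constants are effective, but too large for computations with small $n$.
\end{rem}

\begin{rem}
In the generality in which it is stated, Theorem~\ref{thm:A} has the right constants. It fails for $\alpha>\frac12$, because more than $\frac{n+1}2$ evenly spaced runners of the same velocity never leave the origin lonely. For $\alpha\ge\frac13$ the distance cannot exceed $\frac1n$. Indeed, take $n/3$ runners of each of the velocities $1$, $N$ and $N+1$, with $N$ huge, and space each group at steps of $2/n$. The groups can be placed so that any distance above $\frac1n$ forces $t\in(0,\frac13)$, $Nt\in(0,\frac13)$ and $(N+1)t\notin[0,\frac23]$ modulo one, which is impossible.
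\end{rem}

\subsection{Zonotopal restatement}

Let $Z_{\bs v}\subseteq\RR^{n-1}$ be the lonely runner zonotope of a primitive vector $\bs v$. This is the projection of $[0,1]^n$ along $\bs v$, taken with the projection of $\ZZ^n$ as its lattice. By Henze and Malikiosis~\cite{HM}, the distance $\delta$ is attainable for all starting points if and only if the covering radius satisfies $\mu(Z_{\bs v})\le1-2\delta$. Theorem~\ref{thm:A} thus reads as follows.

\begin{cor}
If a primitive vector $\bs v$ satisfies the hypothesis of Theorem~\ref{thm:A}, then $\mu(Z_{\bs v})\le1-\frac2n+\frac2{n^3}<\frac{n-1}{n+1}$.
\end{cor}

\subsection*{The method and its sources}

The finite checking results of~\cite{Tao,GK,MSS} rest on the fact that, for large velocities, the line $\RR\bs v$ is close to a subtorus of dimension at least two. Such subtori are now well understood. Shakan~\cite{Sha} gained a factor of two over the union bound in a two-dimensional problem, using R\'edei's polynomial method. Alon, Buci\'c and Davies~\cite{ABD} proved the covering radius conjecture of~\cite{HM}, which concerns subtori of any dimension in general position. In Section~\ref{sec:torus} we adapt Shakan's argument so that it bounds the \emph{measure} of the lonely set.

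At the heights in Theorem~\ref{thm:A}, however, the line need not be close to any such subtorus. We therefore lift only a \emph{core} of runners, whose velocities are rational combinations of $O(\log n)$ of them (Section~\ref{sec:lift}). These combinations can have an enormous common denominator. We deal with this by the method of Bazzi~\cite{Baz} and Razborov~\cite{Raz} for fooling DNF formulas.

Section~\ref{sec:outside} shows that either the core can be enlarged substantially, or the other runners behave like independent clusters. It is known that velocities without short linear relations are harmless~\cite{Cz,BE}, but here such relations may be plentiful. We control them with an argument from the theory of two-query locally decodable codes~\cite{GKST,DS}. Section~\ref{sec:proof} combines these steps in a density decrement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and relations among velocities}

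From now on $n$ is large, the $v_i$ and $s_i$ are fixed, and $\frac1{2n}\le\delta<\frac1n$. We put
\[
\rho:=2\delta,\qquad \ell:=\lceil\log_2n\rceil,\qquad \zeta:=n^{-\ell},\qquad K^+:=K^{\ell^8}\ \text{ for a positive integer }K.
\]
Note that $1\le\rho n\le2$, and that $\zeta$ is eventually smaller than any fixed power of $1/n$. Implied constants are absolute unless a subscript indicates otherwise.

Runner $i$ is \emph{close} at time $t$ if $\norm{v_it+s_i}<\delta$. Let $\PP$ and $\EE$ refer to a uniformly random $t\in[0,1]$. We write $B_T$ for the event that all runners of $T$ are close, and $\Omega_I$ for the event that no runner of $I$ is close. Thus $L(I)=\PP(\Omega_I)$.

For a rational subspace $U\subseteq\RR^D$, let $\EE_U$ denote the mean value of a periodic function on $U$. With respect to this mean, a non-zero rational linear form is uniformly distributed modulo one, and two non-proportional ones are independent.

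\begin{defn}
A \emph{$K$-relation} on $X\subseteq[n]$ is an integer vector $(a_i)_{i\in X}$ with all $|a_i|\le K$ and $\sum a_iv_i=0$. A set $T$ disjoint from $S$ is \emph{$K$-independent over $S$} if every $K$-relation on $S\cup T$ vanishes on $T$. Otherwise it is \emph{$K$-dependent over $S$}. We put
\[
\spn{S}_K:=S\cup\{i\notin S:\{i\}\text{ is $K$-dependent over }S\}.
\]
\end{defn}

The set $\spn S_K$ grows with $S$ and with $K$. Subsets of independent sets are independent. If $T$ is $K$-dependent over $S$, then some $u\in T$ lies in $\spn{S\cup(T\sm\{u\})}_K$.

A \emph{$K$-form} is a map $\bs y\mapsto(\bs a\cdot\bs y)/m$, where $\bs a$ is an integer vector with $|\bs a|_\infty\le K$ and $m\in[K]$. Write $\bs v_S=(v_i)_{i\in S}$. For each $i\in\spn S_K$ there is a $K$-form $\varphi$ on $\RR^S$ with $\varphi(\bs v_S)=v_i$, and we say that $\varphi$ \emph{represents} $i$.

\subsection{Approximating a sieve with small moduli}

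We use the following consequence of H\aa stad's switching lemma. Hats denote Fourier--Walsh coefficients.

\begin{thm}[Linial, Mansour and Nisan~\cite{LMN}; see {\cite[Section 4.4]{OD}}]\label{thm:LMN}
There is an absolute constant $C_0$ with the following property. If $\psi:\{0,1\}^N\to\{0,1\}$ is a conjunction of conditions that each involve at most $w$ variables, then for $0<\kappa<1$
\[
\sum_{|Y|>C_0w\log(2/\kappa)}\widehat\psi(Y)^2\le\kappa.
\]
\end{thm}

For $K\ge2$ let $Q=Q(K)$ be the product of $p^{2^K}$ over the primes $p\le K$. Every $m\in[K]$ divides $Q$. For $e\mid Q$, let $E_e$ be the operator that averages a function on $(\ZZ/Q\ZZ)^d$ over its translates by $e\ZZ^d$.

\begin{lemma}\label{lem:sieve}
Let $K\ge2$ and $0<\kappa<1$. There are $M_0=K^{O(\log(2/\kappa))}$ and an operator $\Pi=\sum_{e\mid Q,\ e\le M_0}c_eE_e$, with $\sum|c_e|\le M_0^2$, for which the following holds. If $f$ is a product of $\{0,1\}$-valued functions on $(\ZZ/Q\ZZ)^d$, each periodic modulo some $m\in[K]$, then the mean of $(f-\Pi f)^2$ is at most $\kappa$.
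\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the characters of order at most $M_0$. Since $E_e$ projects onto the characters whose order divides $e$, M\"obius inversion shows that $\Pi$ has the stated form.

Let $\bs z$ be uniform in $(\ZZ/Q\ZZ)^d$. For each prime $p\le K$, write $\bs z\bmod p^{2^K}$ in base $p$, with the least significant digits in position $1$. For $0\le i\le K$, the \emph{block} $(p,i)$ consists of the digits in the positions $j$ with $2^{i-1}<j\le2^i$. The blocks are independent random variables. Give the block $(p,i)$ the weight $\lceil2^i\log_2p\rceil$. Then:
\begin{itemize}
\item For $m\in[K]$, the residue $\bs z\bmod m$ is determined by blocks of total weight at most $w:=8\log_2K$.
\item A set of blocks of total weight at most $\log_2M_0$ is determined by $\bs z\bmod q$, for some divisor $q\le M_0$ of $Q$.
\end{itemize}
Let $f=\sum_Xf_X$ be the orthogonal (Efron--Stein) decomposition, in which $f_X$ depends only on the blocks in $X$ and has mean zero in each of them. By the second property, it is enough to bound $\sum\norm{f_X}_2^2$ over the sets $X$ of weight above $\log_2M_0$.

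We pass to the Boolean cube by a standard symmetrization (compare~\cite{BOW}). Take independent copies $\bs z^0,\bs z^1$ of $\bs z$. For a $0/1$-vector $\sigma$ indexed by the blocks, let $\psi(\sigma)$ be the value of $f$ at the point whose block $\beta$ is taken from $\bs z^{\sigma_\beta}$. Averaged over $\bs z^0$ and $\bs z^1$, the number $\widehat\psi(Y)^2$ equals
\[
\sum_{X\supseteq Y}2^{-|X|}\norm{f_X}_2^2.
\]
This is immediate for one block, and follows in general by expanding $f$ in a product orthonormal basis.

Now replace each $\sigma_\beta$ by the parity of as many new bits as the weight of $\beta$. This turns $\psi$ into a conjunction of conditions on at most $w$ bits each, and it turns weight into Fourier degree. By Theorem~\ref{thm:LMN}, the sum of $\widehat\psi(Y)^2$ over the sets $Y$ of weight above $\Delta:=C_0w\log(4/\kappa)$ is at most $\kappa/2$. If $X$ has weight above $2\Delta$, then at least half of its subsets have weight above $\Delta$. So these $X$ satisfy $\sum\norm{f_X}_2^2\le\kappa$, and we can take $M_0=2^{2\Delta}$.
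\end{proof}

\section{Lonely points on tori of higher dimension}\label{sec:torus}

The proof of the next result follows Shakan~\cite{Sha}, with an extra factor that vanishes at the lonely points.

\begin{prop}\label{prop:torus}
Let $\varphi_1,\dots,\varphi_N$ be non-zero rational linear forms on a rational space $U$, let $\mathcal I_1,\dots,\mathcal I_N\subseteq\RR/\ZZ$ be arcs of length $\rho$, and let $0<\theta\le1$. Suppose that $\rho N\le2-2\theta$, and that each class of proportional forms has at most $(1-\theta)/\rho$ members. Then the set of $\bs y\in U$ with $\varphi_i(\bs y)\notin\mathcal I_i$ for all $i$ has density at least $\theta^2/2$.
\end{prop}

\begin{proof}
Adding a dummy variable if necessary, assume that $\dim U\ge2$. On a generic rational plane in $U$, the forms stay non-zero and non-proportional forms stay non-proportional. It suffices to prove the bound on every translate of this plane, and a translation only moves the arcs. After scaling, we may thus assume that $U=\RR^2$ and that the forms have integer coefficients.

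Let $p$ be a large prime, so that the forms are non-zero modulo $p$ and have the same proportionality classes there. The points $\bs z\in\FF_p^2$ with $\varphi_i(\bs z/p)\in\mathcal I_i$ form at most $\rho p+1$ parallel lines. Let $X$ be the set of points that lie on none of these lines, for any $i$. Put $e=\lfloor\theta p\rfloor-N-1$. We claim that $|X|\ge\binom{e+2}2$. The proposition follows by letting $p\to\infty$, because the set in the statement is Jordan measurable.

If the claim fails, some non-zero polynomial of degree at most $e$ vanishes on $X$. Multiplying it by the equations of all the lines, we get a non-zero polynomial that vanishes on $\FF_p^2$. Let $P(x,y)$ be its homogeneous part of top degree. Over the algebraic closure of $\FF_p$:
\begin{enumerate}[(a)]
\item $\deg P\le(2-2\theta)p+N+e<2p$;
\item $P$ has at most $N+e$ distinct linear factors;
\item each linear factor has multiplicity at most $(1-\theta)p+N+e<p$.
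\end{enumerate}
Reduction modulo $x^p-x$ and $y^p-y$ shows that every monomial of $P$ is divisible by $x^p$ or $y^p$. Write $P$ accordingly as a combination of $x^p$ and $y^p$, and divide by the greatest common divisor of the two coefficients. This gives a divisor
\[
P_0=x^pP_1+y^pP_2
\]
of $P$, where $P_1,P_2$ are coprime and homogeneous of a common degree $k<p$. If $k=0$, then $P_0$ is the $p$-th power of a linear form, contrary to (c). So $k\ge1$.

Consider the Jacobian $D=\partial_xP_1\,\partial_yP_2-\partial_yP_1\,\partial_xP_2$. Euler's identity gives $yD=k(P_2\,\partial_xP_1-P_1\,\partial_xP_2)$. If $D=0$, coprimality forces $\partial_xP_1=\partial_xP_2=0$. As $k<p$, both $P_1$ and $P_2$ are then multiples of $y^k$, which is impossible. Hence $D$ is non-zero, of degree $2k-2$.

Since $x^p$ and $y^p$ have zero derivatives, both $x^pD$ and $y^pD$ lie in the ideal generated by $\partial_xP_0$ and $\partial_yP_0$. So a linear factor of $P_0$ of multiplicity $a$ divides $D$ at least $a-1$ times. By (b),
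\[
(p+k)-(N+e)\le2k-2.
\]
Therefore $\deg P\ge p+k\ge2p-N-e+2$. Together with (a), this gives $e\ge\theta p-N+1$, contrary to the choice of $e$.
\end{proof}

\section{Lifting a core of runners to a torus}\label{sec:lift}

\subsection{A transference result}

\begin{prop}\label{prop:lift}
Let $|S|\le\ell^2$ and $K\ge n$. There is a rational subspace $U\subseteq\RR^S$ that contains $\bs v_S$ and has the following properties.
\begin{enumerate}[(a)]
\item If two $K$-forms are non-zero at $\bs v_S$ and proportional on $U$, then the ratio of their values at $\bs v_S$ has height at most $K^+$.
\item Let $T$ be $K^+$-independent over $S$ (possibly empty), and put $\bs x=\bs v_{S\cup T}$. Let $\varphi_1,\dots,\varphi_N$, with $N\le n^2$, be $K$-forms on $\RR^{S\cup T}$ that are non-zero at $\bs x$, and let $\mathcal I_1,\dots,\mathcal I_N\subseteq\RR/\ZZ$ be arbitrary arcs. Let $f$ be the indicator function of $\{\bs y:\varphi_i(\bs y)\notin\mathcal I_i\text{ for all }i\}$. Then
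\[
|\EE_{\RR\bs x}f-\EE_{U\times\RR^T}f|\le\zeta.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=K^{\ell^3}$ and $D=|S|$. The spans of the $M^j$-relations on $S$, for $j=0,1,\dots$, form an increasing chain of subspaces of $\RR^S$. So there is a $b=M^j$ with $j\le D$ such that the $b$-relations and the $bM$-relations have the same span. Let $U$ be the orthogonal complement of that span.

(a) By Cramer's rule, $U$ is spanned by integer vectors with entries at most $(Db)^D$ in absolute value. The ratio can be computed at one of these vectors. Its height is therefore at most $DK^2(Db)^D\le M^{D^2+D+3}\le K^+$.

(b) Put $V=U\times\RR^T$ and $\Lambda=V\cap\ZZ^{S\cup T}$. Since $bM\le K^+$, the independence of $T$ gives, for integer vectors $\bs h$ with $|\bs h|_\infty\le bM$,
\begin{equation}\label{eq:gap}
\bs h\cdot\bs x=0\quad\Longleftrightarrow\quad\bs h\perp V.
\end{equation}

\emph{Step 1: bounding $f$ by combinations of functions with small periods.} This is the construction of~\cite{Baz,Raz}. Let $\chi_i$ be the indicator function of $\varphi_i(\bs y)\in\mathcal I_i$ on $V$, and let $f_i=\prod_{j<i}(1-\chi_j)$. Then $f=1-\sum_i\chi_if_i$. Each $\chi_i$ is $m\Lambda$-periodic for some $m\in[K]$.

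Apply Lemma~\ref{lem:sieve} on every coset of $\Lambda\cong\ZZ^{\dim V}$, with $\kappa=\zeta/(2n^6)$. Now $E_e$ averages over translates by $e\Lambda$, and $M_0=K^{O(\ell^2)}$. We get $\EE_V(f_i-\Pi f_i)^2\le\kappa$ for all $i$. Define
\[
g=1-\sum_i\chi_i\,\Pi f_i,\qquad f^+=g^2,\qquad f^-=\Big(1-\sum_i\chi_i\Big)g^2.
\]
Where $f=1$, all three functions equal $1$. Where $f=0$, we have $\sum_i\chi_i\ge1$. Hence $f^-\le f\le f^+$ at every point of $V$, and $f^+-f^-\le N(g-f)^2$. By the triangle inequality $\EE_V(g-f)^2\le N^2\kappa$, so
\begin{equation}\label{eq:sandwich}
\EE_V(f^+-f^-)\le N^3\kappa\le\zeta/2.
\end{equation}
Each of $f^\pm$ is a linear combination of products $\Psi$ of at most five functions of the form $\chi_i$ or $E_ef_i$. The absolute values of the coefficients add up to $K^{O(\ell^2)}$. Each $\Psi$ takes values in $[0,1]$ and is $q\Lambda$-periodic for some divisor $q\le K^{O(\ell^2)}$ of $Q$.

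\emph{Step 2: comparing the two means of $\Psi$.} Let $t$ be uniform in $[0,Q]$, and let $\bs y$ be uniform in $V/Q\Lambda$. By~\eqref{eq:gap}, the distributions of $t\bs x/q$ and $\bs y/q$ in $(\RR/\ZZ)^{S\cup T}$ have the same Fourier coefficients at all $\bs h$ with $|\bs h|_\infty\le bM$.

Add to every coordinate of both vectors an independent noise in $[-\frac12,\frac12]$, whose density is the Fej\'er kernel of degree $bM$. The two distributions become equal, so we can couple the noisy vectors to coincide. The kernel is at most $1/(4bM\xi^2)$ at the point $\xi$. Hence, except with probability $n/\sqrt M$, all the noises are at most $1/(b\sqrt M)$ in absolute value. In that case
\[
t\bs x/q-\bs y/q=\bs z+\bs r,\qquad\text{with }\bs z\in\ZZ^{S\cup T}\text{ and }|\bs r|_\infty\le\frac2{b\sqrt M}.
\]
For every $b$-relation $\bs h$ on $S$, the integer $\bs h\cdot\bs z=-\bs h\cdot\bs r$ has absolute value at most $2n/\sqrt M<1$, so it is zero. Thus $\bs z\in\Lambda$ and $\bs r\in V$, and $\Psi(t\bs x)=\Psi(\bs y+q\bs r)$. Moreover $|\varphi_i(q\bs r)|\le\omega:=2qnK/\sqrt M$ for all $i$.

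Each factor of $\Psi$ is an average of translates of a Boolean function of $\chi_1,\dots,\chi_N$. Such a translate has the same value at $\bs y$ and at $\bs y+q\bs r$, unless one of the $N$ translated forms, evaluated at $\bs y$, is within $\omega$ of an endpoint of its arc. That has probability at most $4N\omega$. Consequently
\[
|\EE_{\RR\bs x}\Psi-\EE_V\Psi|\le n/\sqrt M+20N\omega\le K^{O(\ell^2)}/\sqrt M.
\]
Summing over the products $\Psi$, and using $M=K^{\ell^3}$ and $K\ge n$, we obtain $|\EE_{\RR\bs x}f^\pm-\EE_Vf^\pm|\le\zeta/2$. With~\eqref{eq:sandwich}, this proves (b).
\end{proof}

Being close and not being close are both conditions of the kind allowed in (b). So (b) applies to any conjunction of such conditions on runners in $\spn{S\cup T}_K$. In particular, if $J=\spn S_K$ and $T$ is $K^+$-independent over $S$, then two applications of (b) give
\begin{equation}\label{eq:indep}
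\big|\PP(\Omega_J\cap B_T)-\rho^{|T|}L(J)\big|\le2\zeta.
\end{equation}

\subsection{A lower bound for cores}

\begin{cor}\label{cor:core}
Let $A\ge1$, let $n$ be large in terms of $A$, and let $\theta([n])\ge n^{-2}$. Let $J=\spn S_K$ with $|S|\le\ell^2$ and $K\ge n$. If $L(I)\ge(\theta(I)/2)^A$ for all $I\subseteq J$ with $\hgt(I)\le K^+$, then
\[
L(J)\ge(\theta(J)/2)^{A+1}.
\]
\end{cor}

\begin{proof}
Put $\theta=\theta(J)$, so that $\rho|J|=2-2\theta$. Represent the runners of $J$ by $K$-forms, and restrict these to the space $U$ of Proposition~\ref{prop:lift}. They are non-zero there, since $\bs v_S\in U$. Let $L^*$ be the density of the points of $U$ at which no runner of $J$ is close.

If every proportionality class has at most $(1-\theta)/\rho$ members, Proposition~\ref{prop:torus} gives $L^*\ge\theta^2/2$.

Otherwise some class $I$ has $\rho|I|>1-\theta$, so that $\rho|J\sm I|<1-\theta$. By Proposition~\ref{prop:lift}(a) we have $\hgt(I)\le K^+$. On $U$, the forms of this class are $v_i\varphi$ for a single rational form $\varphi$. So the set on which no runner of $I$ is close has density exactly $L(I)$. Each of the remaining forms is independent of $\varphi$, and the union bound gives
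\[
L^*\ge(1-\rho|J\sm I|)L(I)\ge\theta\,(\theta/2)^A.
\]

In both cases $L^*\ge2(\theta/2)^{A+1}$. Finally, $L(J)\ge L^*-\zeta$ by Proposition~\ref{prop:lift}(b), and $\zeta\le(\theta/2)^{A+1}$ for large $n$.
\end{proof}

\section{The runners outside a core, and a density decrement}\label{sec:outside}

This section is devoted to the following dichotomy.

\begin{prop}\label{prop:dich}
There is an absolute constant $c>0$ such that the following holds for large $n$. Let $J=\spn S_K$ with $|S|\le\ell^2$, $K\ge n$ and $L(J)\ge\sqrt\zeta$. Put $K_1=K^+$ and $K_2=K_1^+$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item There is a set $S'\supseteq S$ with $|S'|\le|S|+10\ell/c$ and $|\spn{S'}_{K_2}|\ge|J|+cn$.
\item $L(\spn S_{K_2})\le\frac9{10}L(J)+L([n])$.
\end{enumerate}
\end{prop}

The small constant $c$ is fixed at the end of the proof, and implied constants do not depend on it. We assume that (i) fails. Put $W=[n]\sm\spn S_{K_2}$, $\Omega=\Omega_J$ and $L=L(J)$. Then
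\begin{equation}\label{eq:spread}
|W\cap\spn{S\cup T}_{K_2}|<cn\qquad\text{whenever }|T|\le10\ell/c.
\end{equation}
Independence is meant over $S$ unless we say otherwise. Call a subset of $W$ \emph{free} if it is $K_2$-independent. All singletons of $W$ are free. By~\eqref{eq:spread}, for $j\le7$,
\begin{equation}\label{eq:nonfree}
\text{at most $cn^j$ subsets of $W$ of size $j$ are not free.}
\end{equation}
Since $L\ge\sqrt\zeta$, errors of size $n^{O(1)}\zeta$ are $o(L)$. In particular,~\eqref{eq:indep} gives
\begin{equation}\label{eq:upper}
\PP(\Omega\cap B_T)\le2\rho^{|T|}L\qquad\text{if $T$ is $K_1$-independent and $|T|\le7$.}
\end{equation}

\subsection{Few runners take part in many disjoint relations}

For $T\subseteq W$ with $|T|\le4$ and $u\in W\sm T$, define a graph $\Gamma_{T,u}$ on $W\sm(T\cup\{u\})$. Two distinct vertices $w,w'$ are adjacent if some $K_1$-relation on $S\cup T\cup\{u,w,w'\}$ has non-zero coefficients at $u$, $w$ and $w'$. Call $u$ \emph{rich} for $T$ if this graph has a matching with at least $2cn$ edges.

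The next lemma is the lower bound for linear two-query codes~\cite{GKST,DS}, with control on the size of the coefficients.

\begin{lemma}\label{lem:rich}
For each $T$, fewer than $cn$ runners are rich.
\end{lemma}

\begin{proof}
Suppose not. Put $h=\ell+1$ and $r=\lceil2h/c\rceil$. By~\eqref{eq:spread} we can choose rich runners $u_1,\dots,u_r$ one after another, with $u_i\notin\spn{S\cup T\cup\{u_1,\dots,u_{i-1}\}}_{K_2}$. They are then $K_2$-independent over $S\cup T$.

For each $i$, take a matching of $\Gamma_{T,u_i}$ with at least $2cn$ edges and give it the color $i$. From the union of these matchings delete the vertices that lie in
\[
Z:=\spn{S\cup T\cup\{u_1,\dots,u_r\}}_{K_2}.
\]
By~\eqref{eq:spread}, what remains is a properly edge-colored multigraph with at least $cnr\ge2hn$ edges. It has a non-empty subgraph of minimum degree at least $2h$. Fix a vertex $w_0$ of this subgraph.

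There are at least $2h(2h-1)\cdots(h+1)$ walks of length $h$ from $w_0$ that do not repeat a color, and each is determined by its sequence of colors. So at least $\binom{2h}h>n$ different sets of colors occur. Hence two of the walks, with color sets $X\ne X'$, end at the same vertex $w$.

Eliminating the intermediate vertices of the first walk one at a time, we get an identity
\[
m\,v_w=a\,v_{w_0}+\sum_{i\in X}a_i\,v_{u_i}+\sum_{j\in S\cup T}b_j\,v_j.
\]
Its coefficients are integers of absolute value at most $(2K_1)^h$, and $m$ and all the $a_i$ are non-zero. The second walk gives a similar identity with $X'$ in place of $X$. Eliminating $v_w$ between the two, we get a relation on $S\cup T\cup\{u_1,\dots,u_r,w_0\}$ with coefficients bounded by $2(2K_1)^{2h}\le K_2$. It is non-zero at some $u_i$, because $X\ne X'$. It vanishes at $w_0$, because $w_0\notin Z$. This contradicts the independence of $u_1,\dots,u_r$.
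\end{proof}

\subsection{Leaders and coincidences}

Two distinct runners $u,w\in W$ are \emph{neighbors} if $\{u,w\}$ is $K_1$-dependent. Since singletons are free, we then have $w\in\spn{S\cup\{u\}}_{K_1}$. At a given time, $u\in W$ is a \emph{leader} if it is close and none of its neighbors $w<u$ is close. Two leaders are never neighbors. There is no leader exactly when no runner of $W$ is close.

For a free set $\tau$, let $D(\tau)$ be the set of those $w\in W\sm\tau$ that have no neighbor in $\tau$ and for which $\tau\cup\{w\}$ is $K_1$-dependent. Then $D(\tau)\subseteq\spn{S\cup\tau}_{K_1}$, and $D(\tau)=\varnothing$ if $|\tau|\le1$. Define the events
\begin{align*}
F_\tau&:=\{\text{all members of $\tau$ are leaders}\},\\
G_\tau&:=\{\text{some member of $D(\tau)$ is close}\},\\
R_\tau&:=(\Omega\cap F_\tau\cap G_\tau)\sm\bigcup_{\sigma\subsetneq\tau}G_\sigma.
\end{align*}

\begin{lemma}\label{lem:coinc}
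$\displaystyle\sum_{\tau\text{ free},\ |\tau|\le6}\PP(\Omega\cap F_\tau\cap G_\tau)\le(O(c)+o(1))L$.
\end{lemma}

\begin{proof}
If $\Omega\cap F_\tau\cap G_\tau$ occurs, take a minimal $\sigma\subseteq\tau$ for which $G_\sigma$ occurs. Then $R_\sigma\cap B_{\tau\sm\sigma}$ occurs. The event $R_\sigma$ is the difference of two nested conjunctions of conditions on runners in $\spn{S\cup\sigma}_{K_1}$. As $\tau$ is free, Proposition~\ref{prop:lift}(b), with $K_1$ in place of $K$, gives
\[
\PP(R_\sigma\cap B_{\tau\sm\sigma})\le\rho^{|\tau\sm\sigma|}\PP(R_\sigma)+4\zeta.
\]
Since $\rho n\le2$, it is enough to show for each $2\le j\le6$ that the sum of $\PP(R_\sigma)$ over the free sets $\sigma$ of size $j$ is $O(c)L$.

Write $\sigma=T\cup\{u,u'\}$ with $|T|=j-2$. By~\eqref{eq:upper} we have $\PP(R_\sigma)\le2\rho^jL$. So by Lemma~\ref{lem:rich}, the terms in which $u$ is rich for $T$ contribute $O(c)L$.

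Now fix $T$ and a runner $u$ that is not rich for $T$. There are at most $n^{j-1}$ such pairs, so it suffices to show that the sum over $u'$ is $O(cn)\rho^jL$. The vertices of a maximal matching of $\Gamma_{T,u}$ form a set $Y$ that meets every edge, and $|Y|\le4cn$. The terms with $u'\in Y$ contribute at most $8cn\rho^jL$. The other terms add up to $\EE|X(t)|$, where
\[
X(t):=\{u'\in W\sm(Y\cup T\cup\{u\}):\ T\cup\{u,u'\}\text{ is free and }t\in R_{T\cup\{u,u'\}}\}.
\]

Let $u'\in X(t)$ and $\sigma=T\cup\{u,u'\}$. Choose a close runner $w\in D(\sigma)$ and call it the \emph{witness} of $u'$. For every $\sigma'\subsetneq\sigma$ the event $G_{\sigma'}$ fails, so $\sigma'\cup\{w\}$ is $K_1$-independent. So is $\sigma$. Thus a relation that makes $\sigma\cup\{w\}$ dependent is non-zero at all its members. In particular, $\{u',w\}$ is an edge of $\Gamma_{T,u}$, and hence $w\in Y$.

The size of $X(t)$ is at most the number of distinct witnesses, plus the number of pairs in $X(t)$ that share a witness. If $w$ is a witness, then $T\cup\{u,w\}$ is $K_1$-independent and $\Omega\cap B_{T\cup\{u,w\}}$ occurs. By~\eqref{eq:upper}, the expected number of distinct witnesses is at most $2\rho^jL|Y|\le8cn\rho^jL$.

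Suppose that distinct $u',u''\in X(t)$ share the witness $w$. Eliminating $w$ between the two relations, and using $2K_1^2\le K_2$, we find that $u''\in\spn{S\cup T\cup\{u,u'\}}_{K_2}$. By~\eqref{eq:spread}, at most $cn^2$ pairs have this property.

We claim that $T\cup\{u,u',u''\}$ is $K_1$-independent. A relation showing the contrary is non-zero at both $u'$ and $u''$, since removing either of them leaves a free set. If it is also non-zero at $u$, then $\{u',u''\}$ is an edge of $\Gamma_{T,u}$ that misses $Y$, which is impossible. If it vanishes at $u$, then $u''\in D(T\cup\{u'\})$, because all these runners are leaders at time $t$ and so no two are neighbors. But then $G_{T\cup\{u'\}}$ occurs, contrary to $u'\in X(t)$. This proves the claim.

By~\eqref{eq:upper}, the expected number of pairs that share a witness is therefore at most $cn^2\cdot2\rho^{j+1}L\le4cn\rho^jL$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dich}}

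We apply inclusion--exclusion to the leaders, using free sets only. Let
\[
\Phi:=\sum_{\tau\text{ free},\ |\tau|\le7}(-1)^{|\tau|}\,\mathbf 1_{F_\tau}.
\]

\emph{A lower bound for $\EE[\mathbf 1_\Omega\Phi]$.} Let $U$ be the space that Proposition~\ref{prop:lift} gives for $S$ and $K_1$. Represent the runners of $J$ by forms on $\RR^S$, and let $f$ be the indicator function on $U$ of the set where none of them is close. Then $|\EE_Uf-L|\le\zeta$.

For each $u\in W$, represent $u$ by the coordinate $y_u$, and its neighbors by $K_1$-forms on $\RR^{S\cup\{u\}}$. For $\bs y\in U$, let $a_u(\bs y)\in[0,\rho]$ be the density of those $y_u\in\RR$ for which these forms make $u$ a leader at $(\bs y,y_u)$. For a free set $\tau$ of size at most $7$, Proposition~\ref{prop:lift}(b) gives
\[
\Big|\PP(\Omega\cap F_\tau)-\EE_U\Big[f\prod_{u\in\tau}a_u\Big]\Big|\le\zeta.
\]
By the Bonferroni inequalities, for large $n$ and at every point of $U$,
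\[
\sum_{\tau\subseteq W,\ |\tau|\le7}(-1)^{|\tau|}\prod_{u\in\tau}a_u\ \ge\ \prod_{u\in W}(1-a_u)-\frac{(\rho n)^8}{8!}\ \ge\ \Big(1-\frac2n\Big)^n-\frac{2^8}{8!}\ \ge\ 0.12.
\]
By~\eqref{eq:nonfree}, the sets that are not free contribute $O(c)$ to this sum. Hence
\begin{equation}\label{eq:lower}
\EE[\mathbf 1_\Omega\Phi]\ge(0.12-O(c)-o(1))L.
\end{equation}

\emph{An upper bound for $\EE[\mathbf 1_\Omega\Phi]$.} If there is no leader at time $t$, then $\Phi(t)=1$. Otherwise fix a leader $w$. Each non-zero term of $\Phi(t)$ whose set contains $w$ cancels against the term with $w$ removed. Among the remaining terms, those with $|\tau|=7$ are negative. So $\Phi(t)$ is at most the number of free sets $\tau$ of leaders such that $|\tau|\le6$ and $\tau\cup\{w\}$ is not free.

For such a set $\tau$ there are two cases. If $\tau\cup\{w\}$ is $K_1$-dependent, then $w\in D(\tau)$, so $F_\tau\cap G_\tau$ occurs. Lemma~\ref{lem:coinc} bounds the contribution of this case. Otherwise $\tau\cup\{w\}$ is a set of at most $7$ close runners that is $K_1$-independent but not free. By~\eqref{eq:nonfree} and~\eqref{eq:upper}, this case contributes $O(c)L$. Therefore
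\[
\EE[\mathbf 1_\Omega\Phi]\le L(J\cup W)+(O(c)+o(1))L.
\]

Compare this with~\eqref{eq:lower}. For a small enough absolute constant $c$ and large $n$, we get $L(J\cup W)\ge L/10$. A time in $\Omega_{J\cup W}$ lies either in $\Omega_{[n]}$ or in $\Omega_J\sm\Omega_{\spn S_{K_2}}$. Hence
\[
L/10\le L([n])+L-L(\spn S_{K_2}),
\]
which is (ii).\qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

Suppose, for a contradiction, that $L([n])<\frac1{100}(\eps/2)^{A+1}$. Put $K^{(e)}=n^{\ell^{8e}}$, so that $K^{(e+1)}=(K^{(e)})^+$. A \emph{core of level $e$} is a set $\spn S_{K^{(e)}}$ with $|S|\le\ell^2$.

We will build an increasing chain of cores. Their levels $e$ will be $O_A(\log\log(4/\eps))$, with a bound that does not depend on $C$. So we can choose $C$ such that $K^{(e+1)}\le H$ at all these levels. Corollary~\ref{cor:core} then shows that every core $J$ in the chain satisfies
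\begin{equation}\label{eq:chain}
L(J)\ge(\theta(J)/2)^{A+1}\ge(\eps/2)^{A+1}\ge\max\big\{100\,L([n]),\sqrt\zeta\,\big\}.
\end{equation}

\emph{First phase: geometric decay.} Start at level $0$ with $S=J=\varnothing$, and apply Proposition~\ref{prop:dich} repeatedly. Each application gives a core $J'\supseteq J$ that is two levels higher, and adds $O(\ell)$ elements to $S$. By~\eqref{eq:chain}, either $|J'|\ge|J|+cn$ or $L(J')\le0.91\,L(J)$. The first alternative occurs at most $1/c$ times, and $L(J)$ never increases. So after $O_A(1)$ steps we reach a core with
\[
8^{A+1}L(J)\le\tfrac12.
\]
Throughout these steps $|S|=O_A(\ell)\le\ell^2$, as required.

\emph{Second phase: doubly exponential decay.} Now keep $S$ fixed and raise the level by one at each step. Let $J\subseteq J'$ be two consecutive cores. For $w\notin J'$, inequality~\eqref{eq:indep} gives
\[
\PP(\Omega_J\cap B_{\{w\}})\le2\delta L(J)+2\zeta\le3\delta L(J).
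\]
At every time in $\Omega_{J'}\sm\Omega_{[n]}$, some runner $w\notin J'$ is close. Since $\delta(n-|J'|)\le\theta(J')$, it follows that $L(J')\le L([n])+3\theta(J')L(J)$. Using~\eqref{eq:chain} twice, we obtain
\[
L(J')\le4\theta(J')L(J)\le8L(J')^{1/(A+1)}L(J).
\]
This rearranges to
\[
8^{A+1}L(J')\le\big(8^{A+1}L(J)\big)^{1+1/A}.
\]
After $j$ steps of this phase we therefore have $8^{A+1}L(J)\le2^{-(1+1/A)^j}$. On the other hand,~\eqref{eq:chain} gives $8^{A+1}L(J)\ge\eps^{A+1}$. As $(1+1/A)^A\ge2$, these two bounds contradict each other for
\[
j=\big\lfloor A\log_2\big((A+1)\log_2(1/\eps)\big)\big\rfloor+1.
\]
The level reached is $O_A(1)+j=O_A(\log\log(4/\eps))$, as announced.\qed

\end{document}
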